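# Consistency of Fellegi–Sunter Estimation Under Dependent Record Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic record linkage fits a two-class mixture to the agreement patterns of all pairs of records from two files. The fit treats the pairs as independent, although they share records and the true matches are a vanishing fraction of them. To our knowledge, it has remained open when this estimator is consistent. We answer the question for the classical model of binary, conditionally independent comparisons, with chance agreement probabilities that decrease as the files grow. One explicit condition on pair and triple agreement probabilities is necessary and sufficient for a consistent stationary point to exist. Adding a second characterizes consistency of the global maximizer. We obtain the exact rate of convergence and a central limit theorem. The estimator can be inconsistent even when the model is correct for every pair and nearly all fully agreeing pairs are true matches. We then give a row and column adjustment of the table of patterns, after which the same fit is always consistent in this setting and attains the minimax rate.

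## 1 Introduction

An analyst who merges two files without a common identifier needs to know how many entities appear in both, and how often two records of one entity agree on each field. These quantities enter the match weights and error rates of Fellegi and Sunter (1969). The standard way to estimate them without training data is due to Winkler (1988) and Jaro (1989). It tabulates the agreement patterns of all record pairs and fits a two-class mixture by the EM algorithm. Current large-scale software builds on it (Enamorado et al., 2019).

The function being maximized is only a pseudo likelihood, because pairs that share a record are dependent. Its score is unbiased, but that is not enough. Two files of $n$ records give $n^2$ pairs and at most $n$ matches, while a single record with common values enters $n$ pairs. Sampling fluctuation among the non-matches can therefore exceed the entire contribution of the matches.

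### 1.1 Examples

In these examples both files have of order $n$ records, fields are compared by exact agreement, and the mixture model is correct for each pair. Call a field *two-level* if half of its values are twice as frequent as the others. The claims follow from Section 2.3.

*Example 1:* Take three two-level fields with of order $n^{0.9}$, $n^{0.2}$ and $n^{0.2}$ values. Almost all pairs that agree on every field are matches. Yet no sequence of stationary points of the pseudo likelihood is consistent. Our adjusted estimator has error $O_P(n^{-0.2})$.

*Example 2:* Take three name fields, each with a Zipf law of exponent $3/4$ on $n$ values. The usual estimator has error of exact order $n^{-1/4}$. The adjusted estimator has error $O_P(n^{-1/2})$.

*Example 3:* Take five two-level fields with of order $n^{2/15}$ values each. A consistent stationary point exists, but the global maximizer is inconsistent.

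### 1.2 Linkage Model Estimation

Theorem 2.1 determines when the usual estimator is consistent, with no constraint on the parameter space, and gives its rate and limit law. Theorem 2.2 shows that a linear adjustment of the input table removes the failures. The adjustment uses only the rate at which each record agrees with the other file, and leaves the fitting algorithm unchanged. Theorem 3.1 shows that no estimator has a better worst-case rate, even with access to the full records.

### 1.3 Review of Methods to Account for Dependent Comparisons

The dependence among comparisons is a long-standing objection to the method (Tancredi and Liseo, 2011; Sadinle, 2017; Binette and Steorts, 2022). Lee et al. (2022) list it as one of two fundamental problems and motivate the EM iteration without independence. Yancey (2004) reports that EM misses the correct latent class when matches are rare. Račinskij et al. (2019) estimate population size by the reciprocal of the fitted match proportion. They note that its analytical properties are unknown and study it by simulation.

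The closest asymptotic results that we know are those of Dasylva et al. (2019, 2024) and Dasylva and Goussanou (2022). They establish consistency for a different estimator, which fits a mixture to the number of records resembling each record, when that number has bounded mean. The idea of allowing for common values goes back to frequency-based weights (Fellegi and Sunter, 1969; Winkler, 2000). Stringham (2022) uses record-specific non-match probabilities in a Bayesian model.

Our proofs use the expansion of Bahadur (1961), the projection of Hoeffding (1948), and the martingale method for degenerate sums of Hall (1984) and de Jong (1987). Williams and Savitsky (2018) control a pairwise pseudo likelihood by comparing third and fourth order inclusion probabilities with products of second order ones. Lemma A.1 makes the corresponding comparison for agreement probabilities. The lower bound uses a second moment calculation of the kind developed for broken samples by Bai and Hsing (2005) and Jiao et al. (2025).

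## 2 Row and Column Adjustment to Account for Dependent Comparisons

The files hold records $X_1,\dots,X_{n_1}$ and $Y_1,\dots,Y_{n_2}$, with no duplicates within a file. Exactly $M$ entities appear in both. Put $n=\sqrt{n_1n_2}$ and $\pi=M/n$. The fields are indexed by $\mathcal K=\{1,\dots,K\}$, where $K\ge3$ is fixed. Field $k$ has marginal law $P_k$ in both files and a symmetric comparator $c_k$ with values in $\{0,1\}$. We observe $\gamma_{ijk}=c_k(X_{ik},Y_{jk})$.

Let $m_k$ be the probability that a matched pair agrees on field $k$. The target is $\theta=(\pi,m_1,\dots,m_K)$. With $q_k(v)=\int c_k(v,v')\,dP_k(v')$, define

$$
u_k=\int q_k\,dP_k,\qquad t_k=\int q_k^2\,dP_k,\qquad \tau_k=t_k-u_k^2 .
$$

Thus $u_k$ is the probability that two unrelated records agree, and $t_k$ is the probability that a record agrees with each of two unrelated records. For independent matched pairs $(X,Y)$ and $(X',Y')$, let $u_k\omega_k$ be the probability that both $(X,Y')$ and $(X',Y)$ agree on field $k$. Then $0\le\omega_k\le1$.

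For a vector indexed by fields, a set subscript denotes a product, as in $u_S=\prod_{k\in S}u_k$. Let $\mathcal S=\{S\subset\mathcal K:|S|\ge2\}$. All laws may depend on $n$, and limits are taken as $n\to\infty$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$. For symmetric matrices they refer to quadratic forms.

### 2.1 Pseudo Likelihood

Identify a pattern with the set $G\subset\mathcal K$ of agreeing fields, and put

$$
\Pi_p(G)=\prod_{k\in G}p_k\prod_{k\notin G}(1-p_k).
$$

Let $F(G)$ be the proportion of pairs with pattern $G$. Its margins are $\hat p_k=\sum_{G\ni k}F(G)$. The usual estimator maximizes

$$
\ell_F(f)=n^2\sum_G F(G)\log f(G),\qquad f=\lambda\Pi_a+(1-\lambda)\Pi_b, \tag{1}
$$

over $\lambda\in[0,1]$ and $a,b\in[0,1]^K$. We label the classes so that $\lambda\le1/2$ and report $\hat\theta=(n\hat\lambda,\hat a)$. Consistency means that $\hat\theta-\theta\to0$ in probability. A *stationary point* is an interior zero of the gradient of (1).

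Let $\bar\gamma_{i\cdot}=n_2^{-1}\sum_j\gamma_{ij}$ and $\bar\gamma_{\cdot j}=n_1^{-1}\sum_i\gamma_{ij}$ be the vectors of row and column agreement rates. We propose the adjusted table

$$
\tilde F=F-\frac1{n_1}\sum_i\Pi_{\bar\gamma_{i\cdot}}-\frac1{n_2}\sum_j\Pi_{\bar\gamma_{\cdot j}}+2\,\Pi_{\hat p}. \tag{2}
$$

It sums to one and has margins $\hat p$. The adjusted estimator $\tilde\theta$ comes from a global maximizer of $\ell_{\tilde F}$. We show that $\tilde F$ is positive with probability tending to one, and $\tilde\theta$ may be defined arbitrarily otherwise.

### 2.2 Moment functionals

Multiplying $f(G)$ by $\exp(\sum_{k\in G}s_k)$ and renormalizing keeps $f$ in the model. Differentiating (1) at $s=0$ shows that every stationary point and every global maximizer has margins $\hat p$. Conversely, at a positive $f$ with these margins, the derivatives in $s$ vanish and the margins have a nonsingular Jacobian in $s$. So it suffices to study stationarity among mixtures with margins $\hat p$.

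For a table $F$ with margins $p$, define

$$
\varphi_S(G)=\prod_{k\in S}(1\{k\in G\}-p_k),\qquad 
e_S=\frac{\Pi_p\,\varphi_S}{\prod_{k\in S}p_k(1-p_k)},\qquad 
z_S(F)=n\sum_GF(G)\varphi_S(G).
$$

Orthogonality of the $\varphi_S$ under $\Pi_p$ gives

$$
F=\Pi_p+n^{-1}\sum_{S\in\mathcal S}z_S(F)\,e_S. \tag{3}
$$

For a mixture $f$ with margins $p$, put $d=a-p$ and $\alpha=\lambda/(1-\lambda)$. Then $b-p=-\alpha d$, so

$$
\mu_S:=z_S(f)=n\lambda d_S\{1+(-1)^{|S|}\alpha^{|S|-1}\}. \tag{4}
$$

Let $H_f$ be the matrix with entries $\sum_Ge_S(G)e_T(G)/f(G)$, for $S,T\in\mathcal S$. Let $\dot\mu$ be the Jacobian of $\mu$ in $(n\lambda,a)$ with $p$ fixed. Define the nonrandom matrix

$$
\Lambda=(\dot\mu^\top H_f\dot\mu)^{-1}\dot\mu^\top H_f
$$

at $(n\lambda,a)=\theta$ and $p=E\hat p$. Finally, let $\Sigma$ be the covariance matrix of

$$
z^\circ_S=\frac1n\sum_{i,j}\prod_{k\in S}(\gamma_{ijk}-u_k),\qquad S\in\mathcal S .
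$$

### 2.3 Main result

We impose the following conditions for fixed $\delta>0$ and $C<\infty$.

**(A1)** (Independent entities and fields) Field values are independent across entities and across fields. Matched pairs are identically distributed, with arbitrary dependence between the two values of a field.

**(A2)** (Comparable, overlapping files) $\delta\le n_1/n_2\le1/\delta$ and $\delta n\le M\le(1-\delta)\max(n_1,n_2)$.

**(A3)** (Noisy fields) $\delta\le m_k\le1-\delta$.

**(A4)** (Rare chance agreement) $u_k\to0$ and $nu_k\to\infty$.

**(A5)** (Regular comparator) $\sup_vq_k(v)^3\le Ct_k$.

Condition (A1) makes the mixture correct for a randomly chosen pair, so any failure is due to dependence between pairs. Condition (A4) says that the fields become more discriminating, possibly at different rates, but that none identifies records by itself. Condition (A5) holds for every $P_k$ under exact agreement, with $C=1$. It also holds for every $P_k$ when real values agree within a tolerance, with $C=8$, as one sees by halving an interval. Since $t_k\le u_k\sup q_k$, it implies

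$$
u_k^2\le t_k\lesssim u_k^{3/2},\qquad\text{and hence}\qquad \tau_k=o(u_k). \tag{5}
$$

For $S\subset\mathcal K$ and $k\in\mathcal K$, put

$$
w_S=u_S+\frac1n,\qquad D_0=w_{\mathcal K},\qquad D_k=w_{\mathcal K\setminus k},\qquad 
\Omega_S=\frac{\max\{D_j: j=0\text{ or }j\in\mathcal K\setminus S\}}{w_S}\le1 .
$$

Three quantities govern the answer:

$$
r^2=\frac1n+\max_k u_{\mathcal K\setminus k},\qquad 
\rho^2=r^2+n\sum_{S\in\mathcal S}\Omega_S^2\tau_S,\qquad 
\kappa=nu_{\mathcal K}\max_{k\ne l}\frac{\tau_k\tau_l}{u_ku_l}.
$$

By (A4), $r\to0$. We write $Z\approx N(0,\Gamma)$ when the bounded Lipschitz distance between the two laws tends to zero.

**Theorem 2.1.** *Suppose (A1)–(A5) hold.*

*(i) The function $\ell_F$ has a consistent sequence of stationary points if and only if $\rho\to0$. Every such sequence satisfies*

$$
\rho^{-1}(\hat\theta-\theta)\approx N(0,\rho^{-2}\Lambda\Sigma\Lambda^\top),\qquad \operatorname{tr}(\Lambda\Sigma\Lambda^\top)\asymp\rho^2 .
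$$

*(ii) A sequence of global maximizers of $\ell_F$ is consistent if and only if $\rho\to0$ and $\kappa\to0$.*

**Theorem 2.2.** *Under (A1)–(A5), $\tilde\theta-\theta=O_P(r)$. If also $t_k=o(u_k^{3/2})$ for all but at most one $k$, then $r^{-1}(\tilde\theta-\theta)\approx N(0,r^{-2}\Lambda\tilde\Sigma\Lambda^\top)$, where*

$$
\tilde\Sigma_{ST}=u_S(1+\pi^2\omega_S)1\{S=T\}+\frac\pi n(m_{S\cup T}-m_Sm_T). \tag{6}
$$

*The entry of $\Lambda\tilde\Sigma\Lambda^\top$ corresponding to $\pi$ has order $r^2$. Substituting $\tilde\theta$ for $\theta$, $\hat p$ for $u$ and $E\hat p$, and $1$ for each $\omega_k$ estimates this entry within a factor between $1-o_P(1)$ and $2+o_P(1)$.*

*Proof of Theorems 2.1 and 2.2.* We use the lemmas of Appendix A. Let $\mu^*$ be (4) at $(n\lambda,a)=\theta$ and $p=\hat p$. Put

$$
\xi=z(F)-\mu^*,\qquad \Xi=\sum_S\Omega_S|\xi_S|,\qquad \|\xi\|^2=\sum_S\frac{\xi_S^2}{w_S},\qquad \sigma_S^2=w_S+n\tau_S, \tag{7}
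$$

where sums run over $\mathcal S$. Since $\max_S\Omega_S^2w_S=r^2$, we have $\rho^2\asymp\sum_S\Omega_S^2\sigma_S^2$. Lemmas A.1–A.3 give $\xi_S=O_P(\sigma_S)$, $\Xi=O_P(\rho)$, and

$$
\Lambda\xi/\rho\approx N(0,\rho^{-2}\Lambda\Sigma\Lambda^\top),\qquad \operatorname{tr}(\Lambda\Sigma\Lambda^\top)\asymp\rho^2. \tag{8}
$$

These statements hold whether or not $\rho\to0$.

*Stationary points.* By Lemma A.4, a consistent sequence exists when $\rho\to0$, and every consistent sequence satisfies

$$
\hat\theta-\theta=\Lambda\xi+o_P(\rho+|\hat\theta-\theta|).
$$

With (8), this gives the limit law. It also gives $\Lambda\xi=o_P(1+\rho)$, which contradicts (8) along any subsequence where $\rho\gtrsim1$. This proves (i).

*Sufficiency in (ii).* By (5),

$$
D_0\|\xi\|^2=O_P\Big(D_0+(nu_{\mathcal K}+1)\sum_S\tau_S/u_S\Big)=O_P(\kappa)+o_P(1).
$$

So Lemma A.5 applies when $\rho$ and $\kappa$ tend to zero.

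*Necessity in (ii).* A consistent global maximizer has margins $\hat p$, so it is interior with probability tending to one. Hence $\rho\to0$ by (i). Suppose that $\kappa\gtrsim1$ along a subsequence, with the maximum attained at a fixed pair $T=\{k,l\}$. By (5), $nu_{\mathcal K}\to\infty$, so $w_S\sim u_S$ for all $S$.

At the maximizer $\hat f$, the vector $\hat\mu$ is bounded with probability tending to one. Using $\log y\le y-1$, (3), and $\Omega_S\ge D_0/w_S$, we get

$$
\ell_F(\hat f)-\ell_F(\Pi_{\hat p})\le\sum_S\frac{z_S(F)\hat\mu_S}{\prod_{j\in S}\hat p_j(1-\hat p_j)}\lesssim\frac{1+\Xi}{D_0}. \tag{9}
$$

Let $f^\dagger$ have the observed joint law on fields $k,l$, with the remaining fields independent and with margins $\hat p$. Conditioning on field $k$ shows that $f^\dagger$ is a two-class mixture. Kullback–Leibler divergence dominates squared Hellinger distance, so with probability tending to one

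$$
\ell_F(f^\dagger)-\ell_F(\Pi_{\hat p})\ge n^2\Big(\sqrt{\hat p_T+z_T(F)/n}-\sqrt{\hat p_T}\Big)^2\gtrsim\frac{z_T(F)^2}{u_T}\gtrsim\frac{\{z_T(F)/\sigma_T\}^2}{D_0}.
$$

The second inequality uses $z_T(F)=O_P(1+\sigma_T)=o_P(nu_T)$. The third uses $\sigma_T^2/u_T\ge\kappa/u_{\mathcal K}$, which also shows that $\sigma_T\gtrsim1$.

By Lemmas A.1 and A.2, $z_T(F)/\sigma_T$ is a bounded shift of an asymptotically normal variable with variance of order one. It exceeds any fixed constant with probability bounded away from zero. Since $\Xi=o_P(1)$, comparison with (9) shows that $f^\dagger$ beats $\hat f$ with probability bounded away from zero. This is a contradiction.

*The adjusted table.* Define (7) with $\tilde F$ in place of $F$. Lemmas A.1 and A.2 give $\xi_S=O_P(\sqrt{w_S})$. Thus $\Xi=O_P(r)$ and $D_0\|\xi\|^2=o_P(1)$. Lemmas A.4 and A.5 yield $\tilde\theta-\theta=\Lambda\xi+o_P(r)$, and Lemma A.1 gives the limit law. The order of the variance follows from Lemma A.3(c). The last claim follows from Lemma A.3(d) and $0\le\pi^2\omega_S\le1$. ∎

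Theorem 2.2 supplies asymptotically conservative intervals for $M$. For the unadjusted fit, the working variance $(\dot\mu^\top H_f\dot\mu)^{-1}$ has trace of order $r^2$, by Lemma A.3(b). Confidence regions for $\theta$ built from it therefore have coverage tending to zero when $r\ll\rho\to0$.

The criteria simplify when the frequencies are moderately uneven.

**Corollary 2.3.** *If $\tau_k\asymp u_k^2$ for all $k$, then $\rho\asymp\sqrt n\,r^2$. If also $u_k\asymp n^{-s}$ with $0<s<1$, then a consistent stationary point exists exactly when $s>1/(2K-2)$. The global maximizer is consistent exactly when $s>1/\min(2K-2,K+2)$.*

*Proof.* Every term of $\rho^2$ is $O(nr^4)$, because $nr^2\ge1$. Let $k$ maximize $u_{\mathcal K\setminus k}$. If $u_{\mathcal K\setminus k}\ge1/n$, the term $S=\mathcal K\setminus k$ has order $nr^4$. Otherwise $r^2\asymp nr^4$. When $u_k\asymp n^{-s}$, we obtain $\rho^2\asymp n^{-1}+n^{1-s(2K-2)}$ and $\kappa\asymp n^{1-s(K+2)}$. ∎

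Two-level fields have $\tau_k\asymp u_k^2$, which gives Examples 1 and 3. In Example 2, $u_k\asymp n^{-1/2}$ and $\tau_k\asymp n^{-3/4}$. Hence $r\asymp n^{-1/2}$, $\rho\asymp n^{-1/4}$ and $\kappa\to0$.

## 3 Hit-Miss Population Model

To show that $r$ is the best possible rate, we use a version of the hit-miss model of Copas and Hilton (1990). Field $k$ is uniform on $1/u_k$ symbols and is compared by exact agreement. In a matched pair, the second record copies field $k$ with probability $\beta_k$ and otherwise draws it independently.

Let $n_0=\min(n_1,n_2)$. Let $\mathcal P$ contain these models for $n_0/4\le M\le n_0/2$, $\beta\in[1/4,1/2]^K$, and all placements of the matches.

**Theorem 3.1.** *Suppose that $n_1\asymp n_2$ and that (A4) holds. There is $c>0$ such that, for large $n$, every estimator $\hat M$ based on the full records satisfies*

$$
\sup_{P\in\mathcal P}P(|\hat M-M|\ge cnr)\ge1/3 .
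$$

*Proof.* Put each file in uniformly random order. Let $M_0=\lceil n_0/4\rceil$ and $M_1=\lfloor\varepsilon nr\rfloor$. The null model has $M_0$ matches and every $\beta_l=1/2$. The alternative has $M_0+M_1$ matches. It suffices to make their total variation distance at most $1/3$ for a fixed small $\varepsilon$. Choose $k$ with $D_k=r^2$ and put $\nu=1/u_{\mathcal K\setminus k}$.

Suppose first that $\nu\ge n$, so $M_1\le\varepsilon\sqrt{2n}$. Keep $\beta$ unchanged. A matched pair with no copied field has the law of two unmatched records. The models therefore differ only through the number of other matched pairs. This number is binomial with success probability $1-2^{-K}$ and with $M_0$ or $M_0+M_1$ trials. By the local limit theorem, the distance is $O(\varepsilon)+o(1)$.

Now suppose that $\nu<n$, so $r^2\le2/\nu$. In the alternative, change $\beta_k$ to $M_0/\{2(M_0+M_1)\}$. The number of matched pairs that copy field $k$ is binomial under both models, with equal means and variance ratio tending to one. Its two laws have distance $o(1)$, so we may condition on a common value, which is at most $M_0$.

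Reveal these pairs, together with enough of the other matched pairs to make $M_0$ in all. The revealed records have the same law under both models. There remain two samples of sizes $N_i=n_i-M_0\asymp n$. Under the null they are independent. Under the alternative they contain $M_1$ matched pairs that do not copy field $k$.

Both laws arise from two uniform samples on $\nu$ cells that are, respectively, independent or have $M_1$ draws in common. To obtain them, redraw each field of each record in the second sample with probability $1/2$, and append independent $k$th fields. It is thus enough to bound the chi-square divergence for the samples on $\nu$ cells.

The symmetric functions of a sample $Z_1,\dots,Z_N$ have the orthonormal basis

$$
\binom Ns^{-1/2}\sum_{|I|=s}\psi\big((Z_i)_{i\in I}\big),\qquad 0\le s\le N.
$$

Here $\psi$ runs over an orthonormal basis of the symmetric kernels of order $s$ with mean zero in each argument. That space has dimension $\binom{\nu+s-2}{s}$. With $M_1$ common draws, the cross moment of basis functions of the two samples vanishes unless their kernels coincide. In that case it equals

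$$
\binom{M_1}s\binom{N_1}s^{-1/2}\binom{N_2}s^{-1/2}\le\zeta^s,\qquad \zeta=\frac{M_1}{\sqrt{N_1N_2}}\lesssim\varepsilon r .
$$

Parseval's identity gives

$$
1+\chi^2\le\sum_{s\ge0}\binom{\nu+s-2}s\zeta^{2s}=(1-\zeta^2)^{-(\nu-1)}\le e^{O(\varepsilon^2)} .
$$

A small $\varepsilon$ completes the proof. ∎

## 4 Conclusions

Under (A1)–(A5), pair and triple agreement probabilities decide whether the Fellegi–Sunter fit is consistent. The obstruction is chance association between common values of different fields within a file. It can displace the stationary point near the truth, as measured by $\rho$, or create a better-fitting spurious class, as measured by $\kappa$. The adjustment (2) removes both effects, and Theorems 2.2 and 3.1 identify $r$ as the minimax rate.

Our results concern stationary points and global maximizers. They do not determine which point EM reaches from a given start. They also do not cover blocking, comparisons with more than two levels, dependent fields, or fields whose chance agreement probability stays fixed.

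## Appendix A: Enabling Lemmas

For nonempty $S$, define

$$
\psi_S(X,Y)=\prod_{k\in S}\{c_k(X_k,Y_k)-u_k\},\qquad g_S(X)=\prod_{k\in S}\{q_k(X_k)-u_k\},
$$

where $X_k,Y_k$ here denote fields of generic records. Put $h_S(X,Y)=\psi_S(X,Y)-g_S(X)-g_S(Y)$. For unrelated records, $h_S$ has mean zero in either argument. We have $z_S^\circ-\pi(m-u)_S=U_S+V_S+W_S$, where

$$
U_S=\frac n{n_1}\sum_ig_S(X_i)+\frac n{n_2}\sum_jg_S(Y_j),
$$

$$
V_S=\frac1n\sum_{\text{matches}}\{h_S(X_i,Y_j)-(m-u)_S\},\qquad 
W_S=\frac1n\sum_{\text{non-matches}}h_S(X_i,Y_j).
$$

**Lemma A.1.** *(a) We have $\Sigma\asymp\operatorname{diag}(\sigma_S^2)$, $\tilde\Sigma\asymp\operatorname{diag}(w_S)$, and*

$$
\operatorname{Cov}(V+W)_{ST}=\tilde\Sigma_{ST}+o(\sqrt{w_Sw_T}).
$$

*(b) The vector $((U_S+V_S+W_S)/\sigma_S)_{S\in\mathcal S}$ is asymptotically normal with its own covariance. Under the additional condition of Theorem 2.2, so is $((V_S+W_S)/\sqrt{w_S})_{S\in\mathcal S}$.*

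*Proof.* (a) For unrelated records, independence across fields and (5) give

$$
Eg_Sg_T=\tau_S1\{S=T\},\qquad Eh_Sh_T=u_S\{1+o(1)\}1\{S=T\}.
$$

By degeneracy, $W$ is uncorrelated with $U$ and $V$. Two terms of $W$ are uncorrelated unless they involve the same two entities. Besides identical pairs, this leaves $M(M-1)$ transposed pairs. Since $E(h_S-\psi_S)^2=o(u_S)$, each of these contributes

$$
E\,h_S(X,Y')h_T(X',Y)=u_S\omega_S1\{S=T\}+o(\sqrt{u_Su_T}).
$$

This gives the first term of (6).

The difference $h_S-\prod_{k\in S}c_k$ tends to zero uniformly, so $\operatorname{Cov}(V)$ gives the second term. The matrix $(m_{S\cup T}-m_Sm_T)$ is the covariance of distinct nonconstant monomials under $\Pi_m$. By (A3), its eigenvalues have order one. This proves the claims about $\tilde\Sigma$ and the upper bound on $\Sigma$. The upper bound $\operatorname{Var}z^\circ_S\lesssim\sigma_S^2$ holds for singletons too.

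For the lower bound, split $y^\top U=U'+U''$ into sums over unmatched and matched records. By (A2), $\operatorname{Var}U''\lesssim\operatorname{Var}U'\asymp n\sum_Sy_S^2\tau_S$. For $0<\varepsilon\le1$,

$$
\operatorname{Var}\{y^\top(U+V)\}\ge\operatorname{Var}U'+\varepsilon\{\tfrac12\operatorname{Var}(y^\top V)-\operatorname{Var}U''\}.
$$

Take $\varepsilon$ small and add $\operatorname{Var}(y^\top W)$.

(b) We first show that

$$
t_S^{1/3}=o(\sigma_S). \tag{10}
$$

Passing to subsequences, either $t_S=o(u_S^{3/2})$ or $t_k\asymp u_k^{3/2}$ for all $k\in S$. The first case is immediate. In the second, $\tau_S\asymp u_S^{3/2}$, so $\sigma_S^2/u_S\gtrsim(nu_S)^{-1}+n\sqrt{u_S}\to\infty$.

By (A5), $\sup|g_S|\lesssim t_S^{1/3}$. The Schur test bounds the norm of the integral operator $c_k-u_k$ by $2\sup q_k$. The operator $h_S$ is the compression of their tensor product to centred functions, so $\|h_S\|_{\rm op}\lesssim t_S^{1/3}$. Also $E(\psi_S^2\mid Y)\le\prod_{k\in S}\{q_k(Y_k)+u_k\}$ and $Eg_S^4\le t_S$. Hence $E\{E(h_S^2\mid Y)^2\}\lesssim t_S$.

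Now let $i,j,l$ index the $O(n)$ entities. A fixed linear combination of the standardized vector has the form $\sum_iZ_i+\sum_{i<j}Z_{ij}$. Here $Z_i$ is a centred function of entity $i$, and $Z_{ij}$ is a degenerate function of entities $i,j$. The preceding bounds, (10) and $n\sigma_S^2\ge1$ give, for some $\varepsilon_n\to0$,

$$
|Z_i|,|Z_{ij}|\le\varepsilon_n,\qquad \sum_iEZ_i^2\lesssim1,\qquad EZ_{ij}^2\lesssim n^{-2},
$$

$$
\|Z_{ij}\|_{\rm op}\le\varepsilon_n/n,\qquad E\{E(Z_{ij}^2\mid i)^2\}+E\{E(Z_{ij}^2\mid j)^2\}\le\varepsilon_n/n^3 .
$$

Consider the martingale differences $Z_j+\sum_{i<j}Z_{ij}$. Rosenthal's inequality, conditionally on entity $j$, bounds the sum of their fourth moments by $O(\varepsilon_n)$. The sum of their conditional variances is a constant plus

$$
2\sum_{i<j}E(Z_jZ_{ij}\mid i)+\sum_{i<j}E(Z_{ij}^2\mid i)+2\sum_{i<l<j}E(Z_{ij}Z_{lj}\mid i,l).
$$

The first two sums have independent summands when grouped by $i$. Their variances are $O(\varepsilon_n^2)$ and $O(\varepsilon_n)$, by the operator norm bound and the conditional moment bound. The third has orthogonal summands when grouped by $(i,l)$. Each has $L^2$ norm $O(n\cdot\varepsilon_nn^{-1}\cdot n^{-1})$, so its variance is $O(\varepsilon_n^2)$.

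A martingale array whose fourth moments sum to $o(1)$, and whose conditional variances sum to $v+o_P(1)$, converges to $N(0,v)$ (Hall and Heyde, 1980, Corollary 3.1). Apply this along subsequences and use the Cramér–Wold device.

Under the additional condition, $t_S^{1/3}=o(\sqrt{w_S})$ for every $S\in\mathcal S$. The same proof then applies with $U$ omitted and $\sqrt{w_S}$ in place of $\sigma_S$. ∎

The next lemma shows that the adjustment removes exactly the term $U$, up to a negligible error.

**Lemma A.2.** *We have $\hat p_k/u_k\to1$ in probability. For $S\in\mathcal S$,*

$$
z_S(F)-\mu_S^*=U_S+V_S+W_S+o_P(\sqrt{w_S}),\qquad z_S(\tilde F)-\mu_S^*=V_S+W_S+o_P(\sqrt{w_S}).
$$

*Proof.* For nonempty $T$, $z_T^\circ=O_P(1+\sqrt{n\tau_T})$. In particular,

$$
\hat p_k-u_k=z_{\{k\}}^\circ/n=O_P(n^{-1}+\sqrt{\tau_k/n}).
$$

This is both $o_P(u_k)$ and $o_P(n^{-1/2})$. Hence $\mu_S^*=\pi(m-u)_S+o_P(n^{-1/2})$.

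Expanding the product expresses $z_S(F)-z_S^\circ$ as a finite sum of terms $\pm z_T^\circ(u-\hat p)_{S\setminus T}$ with $\emptyset\ne T\subsetneq S$. The term $n(u-\hat p)_S$ has this form with $T$ a singleton. Each term is

$$
O_P\Big\{(1+\sqrt{n\tau_T})\prod_{k\in S\setminus T}(n^{-1}+\sqrt{\tau_k/n})\Big\}=o_P(n^{-1/2})+O_P(\sqrt{\tau_S}).
$$

By (5), this proves the first expansion.

The row table in (2) has moment $(n/n_1)\sum_i\prod_{k\in S}(\bar\gamma_{i\cdot k}-\hat p_k)$. Write

$$
\bar\gamma_{i\cdot k}-\hat p_k=g_{\{k\}}(X_i)+\eta_{ik}+\zeta_k,
$$

where $\eta_{ik}=n_2^{-1}\sum_jh_{\{k\}}(X_i,Y_j)$ and $\zeta_k=-n_1^{-1}\sum_i\{g_{\{k\}}(X_i)+\eta_{ik}\}$.

Degeneracy gives $E\eta_{ik}^2\lesssim u_k/n+n^{-2}\lesssim u_k/n$. For $i\ne i'$, a term of $E\eta_{ik}\eta_{i'k}$ vanishes unless its two $Y$ records are the matches of $X_i$ and $X_{i'}$. Thus $|E\eta_{ik}\eta_{i'k}|\lesssim n^{-2}$, and $E\zeta_k^2\lesssim\tau_k/n+n^{-2}=o(u_k/n)$.

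Let $A_{ik}$ denote any one of the three summands. In each case $EA_{ik}^2=o(u_k)$, and $EA_{ik}A_{i'k}=o(u_k/n)$ for $i\ne i'$. For the last two summands, also $EA_{ik}^2\lesssim u_k/n$. Consider a product with at least one factor of the last two types. Independence across fields and $|S|\ge2$ give

$$
E\Big(\sum_i\prod_{k\in S}A_{ik}\Big)^2=\sum_{i,i'}\prod_{k\in S}EA_{ik}A_{i'k}=n\,o(u_S/n)+n^2o(u_S/n^2)=o(u_S).
$$

The row moment is therefore the first half of $U_S$ plus $o_P(\sqrt{u_S})$. The column moment gives the second half, and $z_S(\Pi_{\hat p})=0$. ∎

The remaining lemmas are deterministic. They concern margins with $p_k/u_k\to1$, and apply to $\hat p$ by passing to almost surely convergent subsequences. We use the coordinates

$$
x_0=n\lambda d_{\mathcal K},\qquad x_k=1/d_k,\qquad\text{so that}\qquad n\lambda d_S=x_0\prod_{k\in\mathcal K\setminus S}x_k. \tag{11}
$$

Let $f_x$ be the mixture with margins $p$ and coordinates $x$. Let $x^*$ correspond to $\theta$, and let $\mathcal N$ be a ball of small fixed radius about $x^*$. On $\mathcal N$ we have $x_j\asymp1$, $x_k-1\gtrsim1$ for $k\ge1$, and $f_x(G)\asymp w_G$. The map $x\mapsto(n\lambda,a)$ and its inverse have bounded derivatives there. Put

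$$
J=\partial\mu/\partial x,\qquad H=H_{f_x},\qquad D=\operatorname{diag}(D_0,\dots,D_K),\qquad B=DJ^\top H,\qquad Q=BJ .
$$

By the chain rule, $\Lambda=\{\partial(n\lambda,a)/\partial x\}Q^{-1}B$, evaluated at $x^*$ and $p=E\hat p$.

The numbers $w_S$ decrease as $S$ grows, and they satisfy

$$
\frac{u_{G\setminus S}}{w_G}\le\frac1{w_{G\cap S}},\qquad w_Sw_T\le w_{S\cup T}\,w_{S\cap T}. \tag{12}
$$

The first inequality follows by multiplying out. The second reduces to $(1-u_{S\setminus T})(1-u_{T\setminus S})\ge0$. We also have

$$
e_S(G)=(-1)^{|S\setminus G|}\,p_{G\setminus S}\prod_{k\notin G\cup S}(1-p_k),\qquad |e_S(G)|\asymp u_{G\setminus S}. \tag{13}
$$

**Lemma A.3.** *The following hold uniformly on $\mathcal N$.*

*(a) If $f(G)\asymp w_G$ for all $G$, then $y^\top H_fy\asymp\|y\|^2$.*

*(b) Column $S$ of $B$ and its first derivatives in $x$ are $O(\Omega_S)$. Also $J^\top HJ\asymp D^{-1}$, and $Q$ and $Q^{-1}$ are bounded.*

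*(c) We have $|\Lambda_{\cdot S}|\lesssim\Omega_S$ and $\sum_S|\Lambda_{\cdot S}|^2\sigma_S^2\asymp\rho^2$. The entry of $\Lambda\operatorname{diag}(w_S)\Lambda^\top$ corresponding to $\pi$ has order $r^2$.*

*(d) Changing $x$ by $o(1)$ and each $p_k$ by a factor $1+o(1)$ changes column $S$ of $\Lambda$ by $o(\Omega_S)$.*

*Proof.* (a) By (12) and (13), $\sum_Ge_S(G)^2/w_G\lesssim1/w_S$, which gives the upper bound. For the lower bound put $v=\sum_Ty_Te_T$. Then $y_S=\sum_Gv(G)\varphi_S(G)$. Since $|\varphi_S(G)|\lesssim u_{S\setminus G}$, we have $\sum_Gw_G\varphi_S(G)^2\lesssim w_S$. Cauchy–Schwarz gives $y_S^2\lesssim w_S\,y^\top H_fy$.

(b) By (4) and (11), $J_{Tj}$ and its derivatives are bounded. They are $O(1/n)$ when $j\in T$, since $x_j$ then enters $\mu_T$ only through $\alpha$. Use the convention $G\setminus0=G$. As $|e_T(G)|/f_x(G)\lesssim1/w_{G\cap T}$, in both cases

$$
|J_{Tj}e_T(G)|/f_x(G)\lesssim1/w_{G\setminus j}.
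$$

Each term of

$$
B_{jS}=D_j\sum_G\sum_T\frac{e_S(G)\,J_{Tj}\,e_T(G)}{f_x(G)} \tag{14}
$$

is therefore at most a constant times

$$
\frac{D_ju_{G\setminus S}}{w_{G\setminus j}}\le\frac{D_j}{w_{(G\cap S)\setminus j}}\le\frac{D_j}{w_{S\setminus j}}\le\Omega_S. \tag{15}
$$

For $j\in S$, the last step uses $w_SD_j\le D_0w_{S\setminus j}$, from (12). Differentiating a term preserves the bound, because $|\nabla f_x(G)|\lesssim1/n\lesssim f_x(G)$.

Thus $B$ and $Q$ are bounded. By symmetry, $|(J^\top HJ)_{jl}|\lesssim1/\max(D_j,D_l)$, so $J^\top HJ\lesssim D^{-1}$.

Rows $\mathcal K$ and $\mathcal K\setminus k$ of $Jv$ equal $v_0$ and $x_kv_0+x_0v_k$, up to errors $O(|v|/n)$. These rows belong to $\mathcal S$ because $K\ge3$. Since $1/n\le D_0\le D_k$,

$$
\sum_jv_j^2/D_j\lesssim\|Jv\|^2+|v|^2/n .
$$

The last term is negligible relative to the left side. Part (a) now gives $J^\top HJ\gtrsim D^{-1}$. Finally, $\det Q=\det(D^{1/2}J^\top HJD^{1/2})\gtrsim1$, so Cramer's rule bounds $Q^{-1}$.

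(c) By (b), $|\Lambda_{\cdot S}|\asymp|B_{\cdot S}|\lesssim\Omega_S$. By (a) and (b),

$$
Q^{-1}B\operatorname{diag}(w_S)(Q^{-1}B)^\top\asymp(J^\top HJ)^{-1}\asymp D .
$$

All partial derivatives of $n\lambda=x_0x_1\cdots x_K$ have order one. This proves the last claim and shows that $\sum_S|\Lambda_{\cdot S}|^2w_S\asymp r^2$. It remains to prove

$$
\sum_S|B_{\cdot S}|^2\tau_S\gtrsim\max_S\Omega_S^2\tau_S .
$$

Pass to a subsequence on which every $nu_S$ has a limit in $[0,\infty]$. Suppose that $nu_{S\setminus k}$ is bounded for some $k\in S$. Then $S\setminus k\in\mathcal S$ by (A4), and $w_{S\setminus k}\asymp w_S$. It follows that $\Omega_{S\setminus k}^2\tau_{S\setminus k}\gtrsim\Omega_S^2\tau_S$. So we need only show $|B_{\cdot S}|\gtrsim\Omega_S$ for sets with $nu_{S\setminus k}\to\infty$ for every $k\in S$. For such a set, $w_{S\setminus k}/w_S\to\infty$ for every $k\in S$.

Choose $j\in\{0\}\cup(\mathcal K\setminus S)$ with $D_j/w_S=\Omega_S$. By (15), the terms of (14) with $G\not\supset S$ are $o(\Omega_S)$. For $G\supset S$, the ratio $e_S(G)/f_x(G)$ is positive and $O(1/w_S)$, and it has order $1/w_S$ at $G=S$. For these $G$, (11) and (13) give

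$$
\sum_TJ_{Tj}e_T(G)=\frac{\partial}{\partial x_j}\Big\{x_0\prod_{l\in\mathcal K\setminus G}(x_l-1)\Big\}+o(1).
$$

The derivative is nonnegative, and it is bounded away from zero at $G=S$. Hence $B_{jS}\gtrsim\Omega_S$.

(d) Each term of (14) changes by a factor $1+o(1)$. This includes terms with $j\in T$, for which $J_{Tj}$ is a constant multiple of $n\lambda d_T\,\alpha^{|T|-2}\lambda/\{x_j(1-\lambda)^2\}$. By (15), $B_{\cdot S}$ changes by $o(\Omega_S)$. Then $Q$, $Q^{-1}$ and the coordinate Jacobian change by $o(1)$. ∎

In the last two lemmas, $F$ is any table with total mass one, margins $p$ and moments $z=\mu(x^*)+\xi$.

**Lemma A.4.** *If $\Xi\to0$, then for large $n$ there is a stationary point $\bar x$ with $|\bar x-x^*|\lesssim\Xi$. Whatever the size of $\Xi$, any stationary points with $\hat\theta-\theta\to0$ satisfy*

$$
\hat\theta-\theta=\Lambda\xi+o(\Xi+|\hat\theta-\theta|).
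$$

*Proof.* Use (3), the identity $\sum_G\nabla f_x(G)=0$, and Lemma A.3(b). For $x=x^*+\Delta\in\mathcal N$,

$$
D\nabla_x\ell_F(f_x)=B(x)\{z-\mu(x)\}=B(x^*)\xi-Q(x^*)\Delta+O(\Xi|\Delta|+|\Delta|^2). \tag{16}
$$

When $\Xi$ is small, the continuous map $\Delta\mapsto\Delta+Q(x^*)^{-1}D\nabla_x\ell_F(f_{x^*+\Delta})$ sends a ball of radius $O(\Xi)$ into itself. Brouwer's theorem gives $\bar x$. For the expansion, set (16) to zero, return to the coordinates $(n\lambda,a)$, and apply Lemma A.3(d). ∎

**Lemma A.5.** *If $\Xi\to0$ and $D_0\|\xi\|^2\to0$, then for large $n$ the table $F$ is positive and the point $\bar x$ of Lemma A.4 is the unique global maximizer with $\lambda\le1/2$.*

*Proof.* Write $\bar\mu=\mu(\bar x)$. Since $w_S\ge D_0$ and $\bar x-x^*\to0$, we have $\|z-\bar\mu\|=o(D_0^{-1/2})$. By (3), (12) and (13),

$$
\frac{|F(G)-f_{\bar x}(G)|}{w_G}\lesssim\frac{\|z-\bar\mu\|}{n\sqrt{D_0}}=o\Big(\frac1{nD_0}\Big)=o(1).
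$$

So $F(G)\asymp w_G$.

*Step 1: a maximizer has nearly the same moments.* Let $\hat f$ be a global maximizer. It has margins $p$. The Hellinger and chi-square bounds on Kullback–Leibler divergence give

$$
n^2\sum_G\Big(\sqrt{F(G)}-\sqrt{\hat f(G)}\Big)^2\le n^2\,\mathrm{KL}(F\|\hat f)\le n^2\,\mathrm{KL}(F\|f_{\bar x})\lesssim\|z-\bar\mu\|^2=o(1/D_0).
$$

Because $n^2F(G)\gtrsim n^2D_0\ge1/D_0$, this forces $\hat f(G)/F(G)\to1$. Lemma A.3(a) then gives $\|z-\hat\mu\|^2=o(1/D_0)$. Hence

$$
\hat\mu_S=\bar\mu_S+o\big(\sqrt{w_S/D_0}\big). \tag{17}
$$

*Step 2: its mixing weight is small.* Since $\hat\alpha\le1$, (4) and (17) imply

$$
n\hat\lambda|\hat d_{\mathcal K}|\gtrsim1,\qquad n\hat\lambda|\hat d_k\hat d_l|\lesssim\sqrt{w_{\{k,l\}}/D_0}.
$$

Multiply the second bound over the pairs $\{1,2\},\{2,3\},\dots,\{K,1\}$. Any $K-1$ of these pairs cover $\mathcal K$. So the product of their $w_{\{k,l\}}$ is $O(u_{\mathcal K}^2+u_{\mathcal K}/n+n^{-2})=O(D_0^2)$. We obtain

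$$
(n\hat\lambda)^{K-2}\lesssim(n\hat\lambda)^K\hat d_{\mathcal K}^{\,2}\lesssim D_0^{1-K/2}.
$$

Thus $\hat\lambda\lesssim1/(n\sqrt{D_0})\le n^{-1/2}$.

All $\hat d_k$ are nonzero, so $\hat f$ has coordinates $\hat x$. Rescale by $y_j=(x_j-\bar x_j)\sqrt{D_0/D_j}$. Applying (17) to $S=\mathcal K$ and $S=\mathcal K\setminus k$, with $\hat\alpha\to0$, shows that $\hat y\to0$.

*Step 3: curvature is negligible.* Iterating (12) gives

$$
\prod_{k\in\mathcal K\setminus S}(D_k/D_0)\le w_S/D_0 .
$$

So $n\lambda d_S$, as a polynomial in $y$, has coefficients $O(\sqrt{w_S/D_0})$. Taking $S=\emptyset$ shows that $\alpha$ and its first two derivatives in $y$ are $O(n^{-1/2})$ on $|y|\le1$. The second derivatives of $\mu_S$ in $y$ are therefore $O(\sqrt{w_S/D_0})$ there.

Put $\Delta=\hat x-\bar x$, and evaluate $J$ and $H$ at $\bar x$. Taylor's theorem and Lemma A.3 give

$$
\hat\mu-\bar\mu=J\Delta+R,\qquad \|J\Delta\|\asymp|\hat y|/\sqrt{D_0},\qquad \|R\|\lesssim|\hat y|^2/\sqrt{D_0}.
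$$

Every table on the segment from $f_{\bar x}$ to $\hat f$ is comparable to $w$, as is $F$. By Lemma A.3(a), $\ell_F$ is strongly concave in $\mu$ along this segment, in the norm $\|\cdot\|$. Its gradient at $\bar\mu$ is $H(z-\bar\mu)$, which is orthogonal to $J\Delta$ by stationarity. Consequently, for some $c,c'>0$,

$$
0\le\ell_F(\hat f)-\ell_F(f_{\bar x})\le(z-\bar\mu)^\top HR-c\|J\Delta+R\|^2\le\{o(1)-c'\}\,|\hat y|^2/D_0 .
$$

Hence $\hat y=0$ for large $n$, so $\hat x=\bar x$. ∎
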